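\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{C}_b}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Sharp Schauder estimates for non-local Feller generators of variable order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Poisson equation $Af=g$ for Feller generators with a symmetric jump kernel $\kappa(x,y)|y|^{-d-\alpha(x)}$. The model case is the fractional Laplacian of variable order, for which K\"uhn proved Schauder estimates with an arbitrarily small loss in the exponent, assuming that $\alpha$ is H\"older continuous. We remove the loss. If $g$ is bounded and the coefficients have modulus of continuity $o(1/\log(1/r))$, then $f$ lies in the H\"older--Zygmund space of order $\alpha(\cdot)$, and we describe the Favard space exactly. The threshold is sharp: the estimate fails for a fractional Laplacian whose order has modulus $O(1/\log(1/r))$. The estimate with a loss holds for all uniformly continuous coefficients. Finally, for any $\lambda>0$ and coefficients of regularity $\lambda$, we show that $g$ has regularity $\lambda$ if, and only if, $f$ has regularity $\alpha(\cdot)+\lambda$.
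\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)_{t\ge0}$ be a Feller process in $\R^d$ with semigroup $(P_t)_{t\ge0}$ and generator $(A,\D(A))$. The bounded solutions of the Poisson equation with a bounded right-hand side form the Favard space
\[
F_1:=\Big\{f\in\mathcal B_b(\R^d);\ \sup_{0<t<1}t^{-1}\|P_tf-f\|_\infty<\infty\Big\}\supseteq\D(A),
\]
and the right-hand side is $A_ef$, where $A_e$ is the extended generator. K\"uhn \cite[Theorems 3.2 and 3.5]{kuehn} measured the smoothness of such solutions in H\"older--Zygmund spaces $\Z^{\beta(\cdot)}$ of variable order. Her method starts from H\"older estimates for the semigroups of auxiliary processes. Its principal application is to $A=-(-\Delta)^{\alpha(\cdot)/2}$. If $0<\inf\alpha\le\sup\alpha<2$ and $\alpha\in\Z^\gamma$ with $\gamma\in(0,1)$, then for all small $\eps>0$
\begin{equation}\label{known}
F_1\subseteq\Z^{\alpha(\cdot)-\eps}
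\qquad\text{and}\qquad
f\in\D(A),\ Af\in\Z^\lambda\implies f\in\Z^{\alpha(\cdot)+\min\{\lambda,\gamma\}-\eps},
\end{equation}
cf.\ \cite[Theorem 4.1 and Corollary 4.3]{kuehn}. This leaves three questions.
\begin{itemize}
\item Does \eqref{known} hold with $\eps=0$?
\item How rough can $\alpha$ be?
\item Can the restriction $\gamma<1$ be removed, as conjectured in \cite[Remark 4.4]{kuehn}?
\end{itemize}

We answer them for all symmetric stable-like kernels $\kappa(x,y)|y|^{-d-\alpha(x)}$. In the model case the answers are as follows. Both statements in \eqref{known} hold with $\eps=0$, for all $\gamma,\lambda>0$. Moreover,
\[
\{f\in F_1;\ A_ef\in\Z^\lambda\}=\Z^{\alpha(\cdot)+\lambda}
\quad\text{if, and only if,}\quad\alpha\in\Z^\lambda .
\]
For bounded right-hand sides H\"older continuity of $\alpha$ is not needed. The inclusion $F_1\subseteq\Z^{\alpha(\cdot)-\eps}$ holds whenever $\alpha$ is uniformly continuous. The endpoint inclusion $F_1\subseteq\Z^{\alpha(\cdot)}$ holds if
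\begin{equation}\label{logh}
|\alpha(x)-\alpha(z)|\le\frac{K}{\log(1/|x-z|)}\qquad\text{for small }|x-z|
\end{equation}
with a sufficiently small constant $K$. It is false in general if $K$ is large.

We now turn to earlier work. For constant order, Schauder estimates are due to Bass \cite{bass09}, who names variable order among the directions for further research; see also \cite{dongkim,fros}, and \cite{levy} for L\'evy generators. Estimates with a small loss for continuous kernels of constant order are known as Cordes--Nirenberg estimates, cf.\ \cite{cs,fros}. For smooth $\alpha$ there is a pseudo-differential calculus in spaces of variable order \cite{kn,leopold}. For non-smooth $\alpha$, H\"older estimates with a small exponent were obtained in \cite{bk,silvestre}. Luo \& Wang \cite{lw} used a modulus $o(1/\log(1/r))$ to prove estimates of order below $\min\{\inf\alpha,1\}$ for the semigroup, and they proved Lipschitz estimates under further conditions. Chen, Chen \& Wang \cite{ccw} constructed heat kernels for H\"older continuous coefficients, with H\"older estimates of order $\min\{\alpha(x)-\eps,1\}$ when $\kappa$ does not depend on $y$. Sufficient conditions for $f\in\D(A)$ are given in \cite{ks}. We know of no earlier estimate with the exact exponent for non-smooth, non-constant $\alpha$.

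Our proofs use no heat kernel estimates. We split a smooth bump off the jump kernel frozen at one point; this is a device familiar from Meyer's decomposition \cite{meyer}. It yields a smoothing kernel $K_r$ for which $f-K_r*f$ obeys a maximum principle. We then compare the equation with the frozen one on all scales, in the spirit of Caffarelli \cite{caff}. An integration by parts over the scales saves a factor $\log(1/r)$, and this is how the sharp threshold is reached. Higher regularity comes from a variable-order version of Bony's paraproduct argument, cf.\ \cite{bcd}.

The general results are stated in Section~\ref{s:main} and proved in Section~\ref{s:proofs}. Section~\ref{s:appl} treats the fractional Laplacian of variable order and states the counterexample, which is constructed in Section~\ref{s:counter}. Two auxiliary results are proved in the appendix.

\section{Basic definitions and notation}

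We write $\jb x:=(1+|x|^2)^{1/2}$ and
\[
\Delta_hu(x):=u(x+h)-u(x),\qquad \delta_yu(x):=\tfrac12\big(u(x+y)+u(x-y)\big)-u(x).
\]
All function spaces are over $\R^d$. The subscript $\infty$ indicates that a function and its derivatives vanish at infinity. We fix a radial $\chi\in C_c^\infty$ with $\I_{B(0,1)}\le\chi\le\I_{B(0,2)}$.

\emph{Function spaces:} Let $\beta:\R^d\to(0,\infty)$ be bounded and let $m$ be the least integer with $m>\sup\beta$. As in \cite{kuehn}, $\Z^{\beta(\cdot)}$ consists of all $f\in C_b$ with
\begin{equation}\label{norm}
\|f\|_{\Z^{\beta(\cdot)}}:=\|f\|_\infty+\sup_{x}\sup_{0<|h|\le1}\frac{|\Delta_h^mf(x)|}{|h|^{\beta(x)}}<\infty .
\end{equation}
If $\sup\beta<1$, then $m=2$ gives an equivalent norm; this follows by iterating $\Delta_h^2=\Delta_{2h}-2\Delta_h$ at a fixed point $x$. The same argument shows that a bounded function is continuous if its second differences are $O(|h|^\theta)$ for some $\theta>0$.

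Set $S_k:=\chi(2^{-k}D)$, $\Pi_0:=S_0$ and $\Pi_k:=S_k-S_{k-1}$. For constant $\lambda>0$ we use the following standard facts, cf.\ \cite[Chapter 2]{bcd}. The norm of $\Z^\lambda$ is equivalent to $\sup_k2^{k\lambda}\|\Pi_ku\|_\infty$. The space $\Z^\lambda$ is an algebra, and composition with a smooth function maps its bounded sets to bounded sets.

\emph{Feller processes:} Let $R_1:=\int_0^\infty e^{-t}P_t\,dt$. By a theorem of Airault \& F\"ollmer \cite{af}, see \cite[Theorem 2.1]{kuehn}, a function $f\in\mathcal B_b$ is in $F_1$ if, and only if, there is $g\in\mathcal B_b$ with
\begin{equation}\label{dynkin}
P_tf-f=\int_0^tP_\tau g\,d\tau,\qquad t\ge0 .
\end{equation}
The function $A_ef:=g$ is unique up to a set of potential zero. It can be chosen such that $\|g\|_\infty=\sup_{0<t<1}t^{-1}\|P_tf-f\|_\infty$, and $f=R_1(f-g)$. We set $\|f\|_{F_1}:=\|f\|_\infty+\|A_ef\|_\infty$. If $g$ is continuous, then
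\begin{equation}\label{limit}
g(x)=\lim_{t\to0}t^{-1}\big(P_tf(x)-f(x)\big)\qquad\text{for every }x\in\R^d .
\end{equation}

\emph{Stable-like processes:} Let $\alpha$ and $\kappa$ be Borel functions such that
\begin{equation}\label{struct}
0<\alpha_L\le\alpha(x)\le\alpha_U<2,\qquad
\kappa_0^{-1}\I_{\{|y|\le1\}}\le\kappa(x,y)=\kappa(x,-y)\le\kappa_0 .
\end{equation}
A constant is \emph{structural} if it depends only on $d,\alpha_L,\alpha_U,\kappa_0$. Put $J(x,y):=\kappa(x,y)|y|^{-d-\alpha(x)}$ and
\[
L_zu(x):=\int\delta_yu(x)J(z,y)\,dy,\qquad Lu(x):=L_xu(x),\qquad
L^\rho u(x):=\int_{|y|>\rho}\delta_yu(x)J(x,y)\,dy .
\]
We call a Feller process \emph{stable-like} if $C_c^\infty\subseteq\D(A)$ and $A=L$ on $C_c^\infty$. Since $A$ is closed, $A=L$ on $C_\infty^2$. A cut-off argument shows that \eqref{dynkin} holds with $g=Lf$ for every $f\in C_b^\infty$. The continuity of the coefficients is measured by
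\[
\osc(x,t):=\sup_{|z-x|\le t}\Big(|\alpha(z)-\alpha(x)|+\sup_y|\kappa(z,y)-\kappa(x,y)|\Big).
\]

\section{Main results}\label{s:main}

In this section $(X_t)_{t\ge0}$ is any stable-like Feller process. The first result concerns a single point $x$ and needs continuity of the coefficients only at that point.

\begin{thm}\label{t:point}
There are structural constants $N,\eta_0>0$ with the following property. Let $x\in\R^d$, and let $\omega$ be a non-decreasing function with $\osc(x,\cdot)\le\omega$ and $\omega(0+)=0$. Let $f\in F_1$, $0<|h|\le1$ and $0<\rho\le1$.
\begin{enumerate}
\item We have
\[
|\Delta_h^2f(x)|\le C|h|^{\alpha(x)}\exp\Big(N\int_{|h|}^1\frac{\omega(t)}t\,dt\Big)\|f\|_{F_1}.
\]
\item If
\begin{equation}\label{small}
\limsup_{t\to0}\omega(t)\log(1/t)<\eta_0,
\end{equation}
then $|\Delta_h^2f(x)|\le C|h|^{\alpha(x)}\|f\|_{F_1}$ and $|L^\rho f(x)|\le C\|f\|_{F_1}$.
\end{enumerate}
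The constant $C$ depends only on $\omega$ and on $d,\alpha_L,\alpha_U,\kappa_0$.
\end{thm}

Under a uniform condition the two bounds in (ii) characterize the Favard space.

\begin{cor}\label{c:global}
Suppose that $\omega(t):=\sup_x\osc(x,t)\to0$ as $t\to0$.
\begin{enumerate}
\item For every $\eps\in(0,\alpha_L)$ we have $\|f\|_{\Z^{\alpha(\cdot)-\eps}}\le C_\eps\|f\|_{F_1}$ for all $f\in F_1$.
\item If $\omega(t)\le K/\log(e/t)$ on $(0,1]$, then $|\Delta_h^2f(x)|\le C|h|^{\alpha(x)}\log^{NK}(e/|h|)\|f\|_{F_1}$ for all $f\in F_1$, $x\in\R^d$ and $0<|h|\le1$.
\item If \eqref{small} holds, then
\[
F_1=\Big\{f\in\Z^{\alpha(\cdot)};\ \sup_{0<\rho\le1}\|L^\rho f\|_\infty<\infty\Big\},
\]
and $\|f\|_{F_1}$ is equivalent to $\|f\|_{\Z^{\alpha(\cdot)}}+\sup_{0<\rho\le1}\|L^\rho f\|_\infty$.
\end{enumerate}
\end{cor}

Part (iii) is a variable-order counterpart of the classical description of potential spaces by truncated hypersingular integrals, cf.\ \cite{samko}. Our second theorem deals with smoother right-hand sides. Integer values of $\lambda$ and of $\alpha(x)+\lambda$ are allowed.

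\begin{thm}\label{t:holder}
Let $\lambda>0$, and suppose that $\alpha\in\Z^\lambda$ and $\sup_y\|\kappa(\cdot,y)\|_{\Z^\lambda}<\infty$. Then
\begin{equation}\label{identity}
\{f\in F_1;\ A_ef\in\Z^\lambda\}=\Z^{\alpha(\cdot)+\lambda}.
\end{equation}
On this space $A_ef=Lf$, and there is a constant $C$, independent of $f$, such that
\[
C^{-1}\|f\|_{\Z^{\alpha(\cdot)+\lambda}}\le\|f\|_\infty+\|A_ef\|_{\Z^\lambda}\le C\|f\|_{\Z^{\alpha(\cdot)+\lambda}} .
\]
\end{thm}

\begin{rem}
(i) The factor $|h|^{\alpha(x)}$ in Theorem~\ref{t:point}(ii) cannot be replaced by $o(|h|^{\alpha(x)})$. Take $x=0$ and $u_r:=r^{\alpha(0)}\chi(2\cdot/r)$ with $r\le1$. Then $|Lu_r(z)|$ is at most $Cr^{\alpha(0)-\alpha(z)}$ for $|z|\le2r$ and at most $Cr^{\alpha(0)+d}|z|^{-d-\alpha(z)}$ otherwise. Hence $(u_r)$ is bounded in $F_1$ under \eqref{small}, whereas $\Delta_h^2u_r(0)=r^{\alpha(0)}$ for $|h|=r$.

(ii) In contrast to \cite[Theorems 3.2 and 3.5]{kuehn}, we assume no semigroup estimate, no well-posedness of a martingale problem and no a priori regularity of $f$. On the other hand, those theorems allow a drift and non-symmetric kernels, which we do not treat.
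\end{rem}

\section{Applications}\label{s:appl}

Consider the symbol $|\xi|^{\alpha(x)}$, that is, $L=-(-\Delta)^{\alpha(\cdot)/2}$. Here $\kappa(x,y)=c_{d,\alpha(x)}$, and $c_{d,a}$ is a positive smooth function of $a\in(0,2)$. A Feller process with this symbol exists whenever $\alpha$ is uniformly continuous with values in $[\alpha_L,\alpha_U]$, see Lemma~\ref{l:exist}.

\begin{thm}\label{t:iso}
Let $\alpha:\R^d\to[\alpha_L,\alpha_U]\subset(0,2)$ be uniformly continuous, and let $(X_t)_{t\ge0}$ be a Feller process with symbol $|\xi|^{\alpha(x)}$.
\begin{enumerate}
\item $F_1\subseteq\Z^{\alpha(\cdot)-\eps}$ for all $\eps\in(0,\alpha_L)$.
\item There is $K_0=K_0(d,\alpha_L,\alpha_U)>0$ such that \eqref{logh} with $K\le K_0$ implies $F_1\subseteq\Z^{\alpha(\cdot)}$.
\item For $\lambda>0$, the identity \eqref{identity} holds if, and only if, $\alpha\in\Z^\lambda$.
\item If $\alpha\in\Z^\gamma$, $f\in F_1$ and $A_ef\in\Z^\lambda$ for some $\gamma,\lambda>0$, then
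\[
\|f\|_{\Z^{\alpha(\cdot)+\min\{\lambda,\gamma\}}}\le C\big(\|f\|_\infty+\|A_ef\|_{\Z^{\min\{\lambda,\gamma\}}}\big).
\]
\end{enumerate}
The inclusions in \textup{(i)} and \textup{(ii)} are continuous.
\end{thm}

\begin{proof}
Only the necessity in (iii) is not contained in Corollary~\ref{c:global} and Theorem~\ref{t:holder}. The functions $u_1(x)=\cos(2x_1)$ and $u_2(x)=\sin(2x_1)$ belong to $\Z^{\alpha(\cdot)+\lambda}$, and $A_eu_i=-2^\alpha u_i$. By \eqref{limit}, this is the only continuous version of $A_eu_i$. So \eqref{identity} gives $2^\alpha=-u_1A_eu_1-u_2A_eu_2\in\Z^\lambda$, and hence $\alpha\in\Z^\lambda$.
\end{proof}

The smallness of $K$ in (ii) cannot be dropped. Even a power of the logarithm can be lost, in line with Corollary~\ref{c:global}(ii).

\begin{thm}\label{t:counter}
Let $0<a<\min\{2,d\}$. There is $\alpha:\R^d\to[a/2,a]$ with $\alpha(0)=a$ which is smooth off the origin, satisfies \eqref{logh} for some $K<\infty$, and has the following property. For every Feller process with symbol $|\xi|^{\alpha(x)}$ there is $f\in\D(A)$ such that
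\[
\limsup_{h\to0}\frac{|f(h)+f(-h)-2f(0)|}{|h|^{\alpha(0)}\sqrt{\log(1/|h|)}}=\infty .
\]
In particular, $\D(A)\not\subseteq\Z^{\alpha(\cdot)}$.
\end{thm}

Thus $1/\log(1/r)$ is the critical modulus of continuity. We do not determine the best value of $K_0$.

\begin{rem}
Let $\Sigma(x)$ be matrices such that $\Sigma$ and $\Sigma^{-1}$ are bounded. The symbol $|\Sigma(x)^T\xi|^{\alpha(x)}$ corresponds to
\[
\kappa(x,y)=\frac{c_{d,\alpha(x)}}{|\det\Sigma(x)|}\Big(\frac{|y|}{|\Sigma(x)^{-1}y|}\Big)^{d+\alpha(x)},
\]
which inherits the regularity of $\alpha$ and $\Sigma$, uniformly in $y$. So Section~\ref{s:main} also applies to random time changes of isotropic stable processes and to driftless SDEs driven by them. For these processes it gives the estimates of \cite[Propositions 4.5 and 4.7]{kuehn} with the full exponent.
\end{rem}

\section{Proofs of results from Section~\ref{s:main}}\label{s:proofs}

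\subsection{A maximum principle and a smoothing kernel}

\begin{lem}\label{l:touch}
Let $f\in C_b$ be such that the limit $g(x)$ in \eqref{limit} exists at a point $x$. Let $\varphi\in C^\infty$ satisfy $|\varphi|\le C\jb\cdot^{\alpha_L/2}$, $f\le\varphi$ and $f(x)=\varphi(x)$. Then
\[
g(x)\le L\varphi(x)-\int(\varphi-f)(x+y)J(x,y)\,dy .
\]
\end{lem}

\begin{proof}
Take $\psi\in C_c^\infty$ with $0\le\psi\le\varphi-f$, and put $\chi_R:=\chi(\cdot/R)$. For large $R$ we have $f\le\chi_R\varphi-\psi+\|f\|_\infty(1-\chi_R)$, with equality at $x$. Since $P_t$ is positive and $P_t1\le1$, it follows that
\[
g(x)\le L(\chi_R\varphi)(x)-L\psi(x)-\|f\|_\infty L\chi_R(x).
\]
Here $L\psi(x)=\int\psi(x+y)J(x,y)\,dy$. Let $R\to\infty$ and take the supremum over $\psi$.
\end{proof}

Fix an even probability density $n\in C_c^\infty(B(0,1))$, and set $n_r:=r^{-d}n(\cdot/r)$ and $c_*:=(\kappa_0\|n\|_\infty)^{-1}$. By \eqref{struct},
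\begin{equation}\label{minor}
J(z,y)\ge c_*r^{-\alpha(z)}n_r(y),\qquad0<r\le1 .
\end{equation}

\begin{lem}\label{l:kernel}
Fix $z\in\R^d$ and $r\in(0,1]$, and put $a:=\alpha(z)$ and $\mu_r:=c_*r^{-a}$. There is a symmetric probability measure $\phi_r$ such that $K_r:=\phi_r*n_r$ satisfies
\begin{align}
u&=K_r*u-\mu_r^{-1}\phi_r*L_zu,&&u\in C_b^\infty,\label{id1}\\
L_z(K_r*f)&=-\mu_r\,n_r*(f-K_r*f),&&f\in C_b .\label{id2}
\end{align}
If $m$ is one of the measures $\phi_r$, $n_r\,dy$, $K_r\,dy$, $r^2|\nabla^2K_r|\,dy$ and $r^a|y|^{-d-a}\I_{\{|y|>r\}}\,dy$, then
\begin{equation}\label{moment}
\int\Big(\jb{y/r}^{a-\alpha_L/2}+r^{-a}\min\{1,|y|^2\}\Big)\,m(dy)\le C
\end{equation}
with a structural constant $C$.
\end{lem}

\begin{proof}
By \eqref{minor}, the operator $L'u:=L_zu-\mu_r(n_r*u-u)$ generates a symmetric L\'evy process. Let $\phi_r$ be its law at an independent exponential time of rate $\mu_r$. Then $\phi_r*(\mu_ru-L'u)=\mu_ru$, which is \eqref{id1}. Taking $u=n_r*f$ in \eqref{id1} gives \eqref{id2}.

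Let
\[
\zeta(y):=|y|^2/(1+|y|^2).
\]
For $u=\zeta(\cdot/R)$ we have $\|L'u\|_\infty\le CR^{-a}$. Hence $\int\zeta(y/R)\,\phi_r(dy)=\mu_r^{-1}\phi_r*L'u(0)\le C(r/R)^a$ for all $R>0$. This proves \eqref{moment} for $\phi_r$. For $n_r$, for $r^2|\nabla^2n_r|$ and for the last measure in the list, \eqref{moment} is a direct computation. The bound is preserved under convolution, and $|\nabla^2K_r|\le\phi_r*|\nabla^2n_r|$.
\end{proof}

For $0<\sigma\le\alpha_L/4$ we have $|\delta_y\jb\cdot^\sigma(x)|\le C\sigma\min\{|y|^2,|y|^{\alpha_L/2}\}$, with $C$ independent of $\sigma$ and $x$. We can therefore fix a structural constant $0<\sigma\le\frac14\min\{\alpha_L,2-\alpha_U\}$ such that
\begin{equation}\label{barrier}
\int|\delta_y\jb{\cdot/r}^\sigma(x)|\,J(x,y)\,dy\le\frac{c_*}4r^{-\alpha(x)},\qquad x\in\R^d,\ r>0 .
\end{equation}

\subsection{The estimate at a point}

The next proposition is the core of the paper. We place the point at the origin and write $a:=\alpha(0)$. Theorem~\ref{t:point} uses the case $s=0$, with the convention $0^0=1$. The case $s>0$ starts the proof of Theorem~\ref{t:holder}.

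\begin{prop}\label{p:key}
There is a structural constant $\eta\in(0,\sigma/4]$ such that the following holds. Let $s\in[0,\sigma/4]$ and $\rho_0\in(0,1/2]$, and let $\omega\ge\osc(0,\cdot)$ be non-decreasing with $\omega(\rho_0)\le\eta$. Let $V:(0,1]\to[1,\infty)$ be non-increasing, with $\rho^{\alpha_L/2}V(\rho)$ non-decreasing and
\begin{equation}\label{V}
\omega(t)\int_t^1V(\rho)\Big(\frac\rho t\Big)^{s+\omega(t)}\frac{d\rho}\rho\le\eta V(t),\qquad0<t\le\rho_0 .
\end{equation}
Suppose that $f\in C_b$ and $g$ satisfy \eqref{limit}, and that
\[
\|f\|_\infty\le1,\qquad|f(x)-f(z)|\le2|x-z|^s\ \text{ for all }x,z,\qquad|g(x)|\le|x|^s\ \text{ for }|x|\le1 .
\]
Then, for $|h|=\rho\in(0,1]$,
\[
|\Delta_h^2f(0)|\le C\rho_0^{-2}\rho^{a+s}V(\rho)\qquad\text{and}\qquad|L^\rho f(0)|\le C\rho_0^{-2}\rho^sV(\rho),
\]
where $C$ is structural.
\end{prop}

\begin{proof}
All constants $C$ in this proof are structural and independent of $\eta\le\sigma/4$. We use Lemma~\ref{l:kernel} with $z=0$ and set
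\[
v_\rho:=K_\rho*f\in C_b^\infty,\qquad w_\rho:=f-v_\rho .
\]

\textbf{Step 1:} The comparison functions. By \eqref{moment}, $\|w_\rho\|_\infty\le C_1\rho^s$ with a structural $C_1\ge1$. Put $M:=2C_1\rho_0^{-2}$. For $H\ge M$ define
\[
E_\rho(x)=E_\rho^H(x):=\rho^s\big(HV(\rho)\rho^a\jb{x/\rho}^\sigma+M\zeta(x)\big).
\]
By the choice of $M$,
\begin{equation}\label{outside}
|w_\rho(x)|\le E^M_\rho(x)\qquad\text{if }|x|\ge\rho_0\text{ or }\rho\ge\rho_0 .
\end{equation}
The assumptions on $V$ show that, as functions of $\rho$,
\begin{equation}\label{mono}
E_\rho(x)\text{ is non-decreasing}\quad\text{and}\quad\rho^{-a-s}E_\rho(x)\text{ is non-increasing}.
\end{equation}
Since $M\rho^{a+s}\le E_\rho(x)$, we also have
\[
E_\rho(x+y)\le CE_\rho(x)\big(\jb{y/\rho}^\sigma+\rho^{-a}\min\{1,|y|^2\}\big).
\]
Consequently,
\begin{equation}\label{conv}
E_\rho(x+y)\le CE_\rho(x)\ \text{ for }|y|\le\rho,\qquad m*E_\rho\le CE_\rho,
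\end{equation}
where $m$ is any of the measures in \eqref{moment} with $r\le\rho$.

\textbf{Step 2:} Suppose that $|w_\rho|\le E_\rho$ for all $\rho\in[r,1]$. We claim that for $\rho\in[r,1]$, $x\in\R^d$ and $u\in\{f,v_r\}$,
\begin{align}
|\delta_yv_\rho(x)|&\le C|y/\rho|^2E_\rho(x),&&|y|\le\rho,\label{d1}\\
|\delta_yu(x)|&\le CE_\rho(x),&&|y|=\rho,\label{d2}\\
\Big|\int_{|y|>\rho}\delta_yu(x)J(0,y)\,dy\Big|&\le C\rho^{-a}E_\rho(x).\label{d3}
\end{align}
For $\rho\le1/2$ we have $v_\rho-v_{2\rho}=K_\rho*w_{2\rho}-K_{2\rho}*w_\rho$. So \eqref{mono} and \eqref{conv} give $|\nabla^2(v_\rho-v_{2\rho})|\le C\rho^{-2}E_\rho$. For $\rho>1/2$ we have $|\nabla^2v_\rho|\le C\le CE_\rho$. We add these bounds over the scales $\rho,2\rho,4\rho,\dots$ By \eqref{mono} they decay geometrically, because $a+s\le2-\sigma$. Thus $|\nabla^2v_\rho|\le C\rho^{-2}E_\rho$, and \eqref{d1} follows.

Next, $u-v_\rho$ is either $w_\rho$ or $w_\rho-w_r$, so $|u-v_\rho|\le2E_\rho$. Together with \eqref{d1} and \eqref{conv} this proves \eqref{d2}. The integral in \eqref{d3} equals
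\[
L_0v_\rho(x)-\int_{|y|\le\rho}\delta_yv_\rho(x)J(0,y)\,dy+\int_{|y|>\rho}\delta_y(u-v_\rho)(x)J(0,y)\,dy .
\]
Each term is bounded by $C\rho^{-a}E_\rho(x)$: the first by \eqref{id2} and \eqref{conv}, the second by \eqref{d1}, and the third by \eqref{conv}.

\textbf{Step 3:} The error made by freezing the coefficients. Keep the assumption of Step 2, and let $r\le\rho_0$ and $|x|\le\rho_0$. Put
\[
t:=\max\{|x|,r\},\qquad\bar\omega:=\omega(t)\le\eta,\qquad\eps:=\alpha(x)-a\in[-\bar\omega,\bar\omega].
\]
We show that, for a suitable $\eta$,
\begin{equation}\label{error}
\mathcal E:=r^\eps L_xv_r(x)-L_0v_r(x)\qquad\text{satisfies}\qquad|\mathcal E|\le\frac{c_*}8r^{-a}E_r(x).
\end{equation}
Write
\[
\mathcal E=\int\delta_yv_r(x)\big(\kappa(x,y)-\kappa(0,y)\big)\Big(\frac r{|y|}\Big)^\eps\frac{dy}{|y|^{d+a}}
+\int\delta_yv_r(x)\Big(\Big(\frac r{|y|}\Big)^\eps-1\Big)J(0,y)\,dy .
\]
For $|y|\le r$ we have $|(r/|y|)^\eps-1|\le C\bar\omega(r/|y|)^\sigma$. By \eqref{d1}, this region contributes at most $C\bar\omega r^{-a}E_r(x)$ to either integral. In the rest of the first integral we use \eqref{d2} for $r<|y|\le1$ and $|\delta_yv_r|\le2$ for $|y|>1$. By Fubini's theorem, the rest of the second integral equals
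\[
-\eps\int_r^\infty\Big(\frac r\rho\Big)^\eps\Big(\int_{|y|>\rho}\delta_yv_r(x)J(0,y)\,dy\Big)\frac{d\rho}\rho .
\]
The inner integral is bounded by \eqref{d3} for $\rho\le1$ and by $C\rho^{-a}$ for $\rho>1$. The regions $|y|>1$ and $\rho>1$ contribute at most $C\bar\omega r^{-\bar\omega}$. Since $r\le1/2$ and $E_\rho\ge1/4$ for $\rho\in[1/2,1]$, we arrive at
\begin{equation}\label{error2}
|\mathcal E|\le C\bar\omega\Big(r^{-a}E_r(x)+\int_r^1\rho^{-a}E_\rho(x)\Big(\frac\rho r\Big)^{\bar\omega}\frac{d\rho}\rho\Big).
\end{equation}

Let $p:=s+\bar\omega\le\sigma/2$. The integral in \eqref{error2} is
\[
r^sM\zeta(x)\int_r^1\rho^{-a}\Big(\frac\rho r\Big)^p\frac{d\rho}\rho
+r^sH\int_r^1V(\rho)\jb{x/\rho}^\sigma\Big(\frac\rho r\Big)^p\frac{d\rho}\rho .
\]
The first term is at most $Cr^{-a}E_r(x)$. For the second one, note that $\jb{x/\rho}^\sigma\le2\max\{1,t/\rho\}^\sigma$ and $t/r\le\jb{x/r}$. The monotonicity of $V$ and \eqref{V} give
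\begin{align*}
\bar\omega\int_r^tV(\rho)\Big(\frac t\rho\Big)^\sigma\Big(\frac\rho r\Big)^p\frac{d\rho}\rho&\le\frac{2\eta}\sigma V(r)\Big(\frac tr\Big)^\sigma,\\
\bar\omega\int_t^1V(\rho)\Big(\frac\rho r\Big)^p\frac{d\rho}\rho&\le\eta V(t)\Big(\frac tr\Big)^p\le\eta V(r)\Big(\frac tr\Big)^\sigma .
\end{align*}
Hence $|\mathcal E|\le C\eta r^{-a}E_r(x)$. We now fix $\eta$ such that \eqref{error} holds.

For later use, note that \eqref{V} and $V\ge1$ imply $t^{-\bar\omega}\le1+\eta V(t)\le2V(r)$. Therefore
\begin{equation}\label{source}
r^\eps t^s\le r^s(t/r)^pt^{-\bar\omega}\le2r^sV(r)\jb{x/r}^\sigma .
\end{equation}

\textbf{Step 4:} Conclusion. Fix $r_0\in(0,1)$. Let $H$ be the least number in $[M,\infty)$ such that $|w_\rho|\le E_\rho^H$ for all $\rho\in[r_0,1]$; it is finite because $f$ is bounded. We prove that $H\le CM$.

We may assume $H>M$. Then there is $r\in[r_0,1]$ such that the least $H'$ with $|w_r|\le E_r^{H'}$ satisfies $H'>\max\{M,H/2\}$. Put $E:=E_r^{H'}$. Since $w_r$ is bounded and continuous and $\jb{\cdot/r}^\sigma$ tends to infinity, there is $x$ with $|w_r(x)|=E(x)$. Replacing $f$ by $-f$ if necessary, we have $w_r(x)=E(x)$. By \eqref{outside}, $r<\rho_0$ and $|x|<\rho_0$. So Step 3 applies with $E^H_\rho$, and $E_r^H\le2E$.

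The function $\varphi:=v_r+E$ touches $f$ from above at $x$, and $\varphi-f=E-w_r$. Let $\mu:=c_*r^{-\alpha(x)}=r^{-\eps}\mu_r$. Lemma~\ref{l:touch}, \eqref{minor} and \eqref{id2} give
\begin{align*}
g(x)&\le L_xv_r(x)+L_xE(x)-\mu\,n_r*(E-w_r)(x)\\
&=r^{-\eps}\mathcal E-\mu E(x)+\int\delta_yE(x)\big(J(x,y)-\mu n_r(y)\big)\,dy .
\end{align*}
By \eqref{minor} and \eqref{barrier}, the last integral is at most $\frac\mu4E(x)+CMr^s$. We multiply by $r^\eps$ and use \eqref{error} and \eqref{source} to find
\[
\frac{c_*}2r^{-a}E(x)\le r^\eps\big(|x|^s+CMr^s\big)\le CMr^sV(r)\jb{x/r}^\sigma .
\]
The left-hand side is at least $\frac{c_*}2H'r^sV(r)\jb{x/r}^\sigma$. Thus $H\le2H'\le CM$.

This bound does not depend on $r_0$. So Step 2 applies for all $r$, with $H=CM$. The assertion follows from \eqref{d2} at $x=h$, as $\Delta_h^2f(0)=2\delta_hf(h)$, and from \eqref{d3} at $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:point}]
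We may take $x=0$. Set $s=0$, $N:=1+1/\eta$ and $\eta_0:=\log(1+\eta)$. For (i), choose $\rho_0$ with $\omega(\rho_0)\le\min\{\eta,\alpha_L/(2N)\}$ and let
\[
V(\rho):=\exp\Big(\int_\rho^1\min\{N\omega(\tau),\alpha_L/2\}\frac{d\tau}\tau\Big).
\]
For $t\le\rho_0$ and $\rho\ge t$ we have $V(\rho)\le V(t)(t/\rho)^{N\omega(t)}$. So the left-hand side of \eqref{V} is at most $V(t)/(N-1)=\eta V(t)$. For (ii), let $V:=1$. Then \eqref{V} reads $t^{-\omega(t)}\le1+\eta$, which holds for small $t$ by \eqref{small}.

Proposition~\ref{p:key} now proves the theorem for $f\in\D(A)$. In particular, it covers $f=R_1u$ with $u\in C_\infty$, for which $\|f\|_{F_1}\le3\|u\|_\infty$. The functionals $u\mapsto\Delta_h^2R_1u(0)$ and $u\mapsto L^\rho R_1u(0)$ are integrals against finite signed measures. Their norms on $\mathcal B_b$ therefore equal their norms on $C_\infty$. Since every $f\in F_1$ satisfies $f=R_1(f-A_ef)$, the theorem follows.
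\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:global}]
Parts (i), (ii) and the inclusion ``$\subseteq$'' in (iii) follow from Theorem~\ref{t:point}. For the converse, let $\|f\|_{\Z^{\alpha(\cdot)}}+\sup_\rho\|L^\rho f\|_\infty\le1$, and put $u:=n_r*f$ with $r\le1$. We show that $\|Lu\|_\infty\le C$. Then $\|P_tu-u\|_\infty\le Ct$ by \eqref{dynkin}, and letting $r\to0$ finishes the proof.

By \eqref{small}, $|\delta_yf(z)|\le C|y|^{\alpha(z)}$ for $|y|\le1$. Moreover, $\rho^{\alpha(z)-\alpha(x)}$ is bounded above and below for $|x-z|\le r\le\rho\le1$. As $\nabla^2n$ is even and has integral zero, $|\nabla^2u(z)|\le Cr^{\alpha(z)-2}$. Hence the regions $|y|\le r$ and $|y|>1$ give bounded contributions to $Lu(x)$. What remains is an average over $z\in B(x,r)$ of
\[
\int_{r<|y|\le1}\delta_yf(z)J(x,y)\,dy .
\]
Replacing $\kappa(x,y)$ by $\kappa(z,y)$ changes this by at most $C\omega(r)\log(1/r)\le C$. The resulting integral is $-\int_r^1\rho^{\alpha(z)-\alpha(x)}\,d_\rho\big(L^\rho f(z)\big)$. It is bounded, by an integration by parts, because $\rho\mapsto\rho^{\alpha(z)-\alpha(x)}$ is monotone and bounded on $[r,1]$.
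\end{proof}

\subsection{Smoother right-hand sides}

In this subsection the hypotheses of Theorem~\ref{t:holder} are in force, and constants may depend on $\lambda$, on $s$ and on the norms of the coefficients. Set
\[
\gamma:=\tfrac12\min\{\lambda,1\},\qquad\theta:=\tfrac14\min\{\gamma,\alpha_L\},
\]
so that $\osc(x,t)\le Ct^\gamma$. For $f\in C_b$ and $s>0$ write
\[
f_k:=\Pi_kf,\qquad[f]_s:=\sup_{k\ge0}\sup_x2^{k(\alpha(x)+s)}|f_k(x)| .
\]
By Lemma~\ref{l:norm}, $[\cdot]_s$ is an equivalent norm on $\Z^{\alpha(\cdot)+s}$.

\begin{lem}\label{l:boot}
Let $0<s\le\lambda$ and $[f]_s<\infty$. Then $Lf=\sum_kLf_k$, and the series converges uniformly.
\begin{enumerate}
\item If $s=\lambda$, then $\|Lf\|_{\Z^\lambda}\le C[f]_\lambda$.
\item If $Lf\in\Z^\lambda$, then $[f]_{s'}\le C([f]_s+\|Lf\|_{\Z^\lambda})$ for $s':=\min\{\lambda,s+\theta\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $[f]_s\le1$. Put $G_k(z,x):=L_zf_k(x)$.

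\textbf{Step 1:} Estimates for $G_k$. By \eqref{bernstein},
\begin{equation}\label{dfk}
|\delta_yf_k(x)|\le C2^{-k(\alpha(z)+s)}\jb{2^k(x-z)}^{\alpha(z)-\alpha_L}\min\{|2^ky|^2,|2^ky|^{\alpha(z)-\alpha_L}\}
\end{equation}
for all $x,y,z$. Hence
\begin{equation}\label{G1}
|G_k(z,x)|\le\int|\delta_yf_k(x)|J(z,y)\,dy\le C2^{-ks}\jb{2^k(x-z)}^{\alpha(z)-\alpha_L}.
\end{equation}
Taking $z=x$ proves the claim about the series. We also have the crude bound $|G_k(z,x)|\le C2^{2k}$.

Let $\eps:=\frac18\min\{s,\gamma,\alpha_L,2-\alpha_U\}$. Choose $\rho_1\in(0,1]$ so small that, for every $x$, the function $u:=(\alpha-\alpha(x))\chi((\cdot-x)/\rho_1)$ satisfies $|u|\le\eps$. These functions are bounded in $\Z^\lambda$. So are the functions $(w-u)^{-1}$ for complex $w$ with $|w|=2\eps$. Cauchy's formula on this circle gives $\|e^{\tau u}\|_{\Z^\lambda}\le Ce^{2\eps|\tau|}$ for $\tau\in\R$. Consequently,
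\[
\big\|\kappa(\cdot,y)|y|^{-d-\alpha(x)-u}\big\|_{\Z^\lambda}\le C|y|^{-d-\alpha(x)}\max\{|y|,|y|^{-1}\}^{2\eps}.
\]
We integrate this kernel against $\delta_yf_k(x)$ and use \eqref{dfk} with $z=x$. This produces a function $\widetilde G_{k,x}$ such that
\begin{equation}\label{G2}
\widetilde G_{k,x}=G_k(\cdot,x)\ \text{ on }B(x,\rho_1),\qquad\|\widetilde G_{k,x}\|_{\Z^\lambda}\le C2^{-k(s-2\eps)}.
\end{equation}
It follows that, for all $x$ and $z$,
\begin{equation}\label{G3}
|G_k(z,x)-G_k(x,x)|\le C2^{-k(s+\theta)}\jb{2^k(x-z)}^{\alpha(z)-\alpha_L/2}.
\end{equation}
Indeed, if $|x-z|<\rho_12^{-k/2}$, then \eqref{G2} bounds the left-hand side by $C2^{-k(s-2\eps+\gamma/2)}$. Otherwise $2^{k\alpha_L/4}\le C\jb{2^k(x-z)}^{\alpha_L/2}$, and we apply \eqref{G1} to both terms.

\textbf{Step 2:} We claim that
\begin{equation}\label{ortho}
\|\Pi_jLf_k\|_\infty\le C2^{-j\lambda}2^{-ks/2}\qquad\text{if }|k-j|\ge4 .
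\end{equation}
Let $l:=\max\{j,k\}-4$ and
\[
G^\flat(x):=\big(S_lG_k(\cdot,x)\big)(x)=\int\delta_yf_k(x)\,\big(S_lJ(\cdot,y)\big)(x)\,dy .
\]
The integrand is a product of two functions of $x$. The spectrum of the first is contained in that of $f_k$, and the spectrum of the second lies in $\{|\xi|\le2^{l+1}\}$. So $G^\flat$ has spectrum in $\{|\xi|>2^{j+2}\}$ if $k\ge j+4$, and in $\{|\xi|\le2^{j-2}\}$ if $k\le j-4$. In both cases $\Pi_jG^\flat=0$. Furthermore,
\[
Lf_k(x)-G^\flat(x)=\big((1-S_l)\widetilde G_{k,x}\big)(x)-S_l\big(G_k(\cdot,x)-\widetilde G_{k,x}\big)(x).
\]
By \eqref{G2}, the first term is at most $C2^{-l\lambda}2^{-k(s-2\eps)}$. In the second term, $S_l$ acts on a function of size $C2^{2k}$ which vanishes on $B(x,\rho_1)$. The kernel of $S_l$ decays rapidly, so this term is at most $C2^{2k}2^{-l(2+s+\lambda)}$. This proves \eqref{ortho}. Part (i) follows from \eqref{ortho} and from \eqref{G1} with $z=x$.

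\textbf{Step 3:} Proof of (ii). We may assume in addition that $\|Lf\|_{\Z^\lambda}\le1$. By \eqref{ortho},
\[
\Big\|\sum_{|k-j|\le3}\Pi_jLf_k\Big\|_\infty\le C2^{-j\lambda}.
\]
Let $\varphi_j$ be the kernel of $\Pi_j$. For $|k-j|\le3$, \eqref{G3} gives
\[
\Pi_jLf_k(x)=\int\varphi_j(x-x')G_k(x',x')\,dx'=\int\varphi_j(x-x')G_k(x,x')\,dx'+O(2^{-j(s+\theta)}).
\]
For fixed $z$ the operator $L_z$ commutes with $\Pi_j$. So the last integrals add up to $G_j(x,x)$, and $|G_j(x,x)|\le C2^{-js'}$. Using \eqref{G3} once more, we obtain
\begin{equation}\label{frozen}
|L_zf_j(x)|\le C2^{-js'}\jb{2^j(x-z)}^{\alpha(z)-\alpha_L/2}.
\end{equation}

It remains to invert $L_z$. Let $B_j:=\sup_x2^{j\alpha(x)}|f_j(x)|<\infty$. For $2\le R\le2^j$ put $r:=R2^{-j}$. By \eqref{id1},
\begin{equation}\label{invert}
f_j(z)=\phi_r*\big(n_r*f_j-\mu_r^{-1}L_zf_j\big)(z).
\end{equation}
Choose $\psi\in C_c^\infty(\R^d\setminus\{0\})$ with $\psi=1$ on $\{1/2\le|\xi|\le2\}$. Then $n_r*f_j$ arises from $f_j$ through the Fourier multiplier $\hat n(R\,2^{-j}\xi)\psi(2^{-j}\xi)$. Every Schwartz seminorm of $\hat n(R\,\cdot)\psi$ is $O(R^{-3})$. Together with \eqref{weight}, this yields
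\[
|n_r*f_j(x)|\le CR^{-3}B_j2^{-j\alpha(z)}\jb{2^j(x-z)}^{\alpha(z)-\alpha_L}.
\]
By \eqref{moment}, $\int\jb{2^jy}^{\alpha(z)-\alpha_L/2}\phi_r(dy)\le CR^2$. Inserting these bounds and \eqref{frozen} into \eqref{invert}, we get
\[
B_j\le CR^{-1}B_j+CR^42^{-js'},
\]
with $C$ independent of $R$. Fixing $R\ge2C$ gives $B_j\le C2^{-js'}$ for $2^j\ge R$. For the finitely many other $j$ this follows from $[f]_s\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:holder}]
Let $f\in\Z^{\alpha(\cdot)+\lambda}$. Each $S_kf\in C_b^\infty$ satisfies \eqref{dynkin} with $g=LS_kf$. By Lemma~\ref{l:boot} we can let $k\to\infty$. Hence $f\in F_1$, $A_ef=Lf$ and $\|A_ef\|_{\Z^\lambda}\le C[f]_\lambda$.

Conversely, let $f\in F_1$ and $g:=A_ef$ satisfy $\|f\|_\infty+\|g\|_{\Z^\lambda}\le1$. Put $s:=\min\{\gamma/2,\sigma/4\}$. By Theorem~\ref{t:point}(ii), $\|f\|_{\Z^s}\le C$. Since $g$ is continuous, \eqref{limit} holds.

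Fix a point, which we take to be the origin. Let $\psi\in C_c^\infty(B(0,1))$ be a fixed non-negative function with $\psi(0)=0$ and $\psi\not\equiv0$. Then $L\psi(0)\ge C^{-1}$ and $|L\psi(x)-L\psi(0)|\le C|x|^\gamma$. Therefore a fixed small multiple of
\[
\tilde f:=f-\frac{g(0)}{L\psi(0)}\psi
\]
satisfies the hypotheses of Proposition~\ref{p:key}. We take $V=1$ and $\omega(t)=Ct^\gamma$; condition \eqref{V} holds for small $\rho_0$ because $s<\gamma$. We conclude that $|\Delta_h^2\tilde f(0)|\le C|h|^{\alpha(0)+s}$, and that $L^\rho\tilde f(0)\to0$ as $\rho\to0$. The latter means that $L^\rho f(0)\to g(0)$.

The constants do not depend on the chosen point. So $[f]_s\le C$ by Lemma~\ref{l:norm} with $m=2$, and $Lf=g$ everywhere. Since $\theta$ does not depend on $s$, finitely many applications of Lemma~\ref{l:boot}(ii) give $[f]_\lambda\le C$.
\end{proof}

\section{Proof of the counterexample for isotropic stable-like processes}\label{s:counter}

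Write $\Lambda^\beta:=(-\Delta)^{\beta/2}$. We add up bumps which live on widely separated scales. Near the smallest bump, a slight change of $\alpha$ changes the weights with which the larger bumps enter the equation. We use this to make the amplitudes grow geometrically while $Af$ stays bounded.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
\textbf{Step 1:} One block of scales. Fix $m\ge3$. Let $\beta_{-1}=\beta_m:=0$ and $\beta_n:=2^{3-n}$ for $0\le n<m$. Define
\begin{equation}\label{rec}
c_0:=1,\qquad c_n:=-\sum_{k<n}c_k\exp\big((2^n-2^k)\beta_n\big),\quad1\le n\le m .
\end{equation}
In particular, $\sum_{n\le m}c_n=0$. For $n<m$ the recursion reads $c_n=-\sum_{i=1}^nc_{n-i}\exp(8-2^{3-i})$. By induction,
\[
|c_n|\ge\Big(e^4-\frac{e^6}{20}-e^8\sum_{i\ge3}20^{1-i}\Big)|c_{n-1}|\ge20|c_{n-1}|,\qquad1\le n<m .
\]
Hence $T=T_m:=\sum_{n<m}|c_n|$ satisfies
\begin{equation}\label{T}
20^{m-1}\le|c_{m-1}|\le T\le2|c_{m-1}|,\qquad2^{m-1}\le T^{1/4}.
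\end{equation}
Put $r_n:=\exp(-2^nT)$ and $\chi_0:=\chi(2\,\cdot)$, and define
\[
b_n:=\beta_{n-1}+(\beta_n-\beta_{n-1})\chi_0,\qquad
b(x)=b^{(m)}(x):=\sum_{n=0}^m(\beta_n-\beta_{n-1})\chi_0(x/r_n).
\]
Then $0\le b\le8$, and $b$ is supported in $\{r_m/2\le|x|\le r_0\}$. The profiles of the bumps are
\begin{equation}\label{profile}
Q_0:=\chi_0,\qquad Q_1:=c_1\chi_0,\qquad Q_n:=-\sum_{k<n}c_k\exp\big((2^n-2^k)b_n\big),\quad2\le n\le m .
\end{equation}
By \eqref{rec}, $Q_n(y)=c_n$ for $|y|\le1/2$ and $Q_n(y)=0$ for $|y|\ge1$. The functions $2^nb_n$ are bounded in $C_b^{d+1}$, and the $|c_k|$ with $k<m$ grow geometrically. Therefore
\begin{equation}\label{Qsum}
\sum_{n=0}^m\|Q_n\|_{C_b^{d+1}}\le CT .
\end{equation}
Here and below, $C$ depends only on $d$ and $a$.

\textbf{Step 2:} The order function. Choose $3\le m_1<m_2<\dots$ with $T_{m_1}\ge16/a$ and $T_{m_{i+1}}\ge2^{m_i}T_{m_i}^2$. The functions $b^{(m_i)}$ have disjoint supports, which shrink to the origin. Set
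\[
\eps(x):=\sum_{i\ge1}\frac{b^{(m_i)}(x)}{T_{m_i}}\in[0,a/2],\qquad\alpha(x):=a-\eps(x).
\]
In each block, $b\le2^{4-n}$ on $\{r_n/2\le|x|\le r_{n-1}/2\}$, and $|\nabla b|\le C2^{-n}/r_n$ on $\{r_n/2\le|x|\le r_n\}$. Hence, for $0<|x|\le1/2$,
\begin{equation}\label{epsbound}
\eps(x)+|x|\,|\nabla\eps(x)|\le\frac C{\log(1/|x|)} .
\end{equation}
This implies \eqref{logh}: use the bound on $\eps$ if $|x|\le|x-z|^{1/2}$, and the bound on $\nabla\eps$ otherwise.

\textbf{Step 3:} The test functions. For $m=m_i$ let
\[
f=f^{(m)}:=\sum_{n=0}^mr_n^a\,(\Lambda^{-a}Q_n)(\cdot/r_n).
\]
Since $a<d$, we have $f\in C_\infty^2\subseteq\D(A)$, and $\|f\|_\infty\le CTr_0^a\le C$. We claim that $\|Af\|_\infty\le C$. By scaling,
\[
-Af(x)=\sum_{n=0}^mr_n^{\eps(x)}\big(\Lambda^{-\eps(x)}Q_n\big)(x/r_n).
\]
Let $\eps\in[0,a/2]$, and let $Q$ be smooth and vanish outside $B(0,1)$. The Fourier transform and the Riesz kernel, respectively, give
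\[
\|\Lambda^{-\eps}Q-Q\|_\infty\le C\eps\|Q\|_{C_b^{d+1}},\qquad
|\Lambda^{-\eps}Q(y)|\le C\|Q\|_\infty|y|^{-d/2}\quad\text{for }|y|\ge2 .
\]
If $|x|\ge\sqrt{r_0}$, then the second bound and \eqref{Qsum} yield $|Af(x)|\le CTr_0^{d/4}\le C$. If $|x|<\sqrt{r_0}$, then $\eps(x)\le C/T$ by \eqref{epsbound}. The first bound and \eqref{Qsum} then yield $|Af(x)|\le|\Phi(x)|+C$, where
\[
\Phi(x):=\sum_{n=0}^mr_n^{\eps(x)}Q_n(x/r_n).
\]
There are three cases.
\begin{itemize}
\item If $|x|\ge r_0$, then $\Phi(x)=0$.
\item If $r_m/2\le|x|<r_0$, let $n$ be the largest index with $|x|<r_n$. Then $T\eps(x)=b(x)=b_n(x/r_n)$, and
\[
\Phi(x)=\sum_{k<n}c_ke^{-2^kb(x)}+e^{-2^nb(x)}Q_n(x/r_n).
\]
By \eqref{profile}, this vanishes for $n\ge2$ and is at most $1+e^4$ in modulus for $n\le1$.
\item If $|x|<r_m/2$, then $\eps(x)\le8/T_{m_{i+1}}\le2^{3-m}T^{-2}$. As $\sum_nc_n=0$, we get
\[
|\Phi(x)|=\Big|\sum_nc_n(r_n^{\eps(x)}-1)\Big|\le2T\cdot2^mT\eps(x)\le16 .
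\]
\end{itemize}
This proves the claim.

\textbf{Step 4:} The lower bound. Let $\ell(t):=\sqrt{\log(e+1/t)}$ and
\[
W(f):=\sup_{h\ne0}\frac{|\delta_hf(0)|}{|h|^a\ell(|h|)} .
\]
Fix a radial $\psi\in C_c^\infty$ which is supported in $\{1/4<|y|<1/2\}\cup\{1<|y|<2\}$, with integral $1$ over the first annulus and $-1$ over the second. Then $\Lambda^a\psi$ is even, has integral zero, and satisfies $|\Lambda^a\psi(y)|\le C\jb y^{-d-a-1}$.

Put $r:=r_{m-1}$. Since $\Lambda^af=\sum_nQ_n(\cdot/r_n)$, the function $(\Lambda^af)(r\,\cdot)$ equals $\sum_{n\le m-1}c_n$ on the first annulus and $\sum_{n<m-1}c_n$ on the second. Consequently,
\[
c_{m-1}=\int\psi(y)(\Lambda^af)(ry)\,dy=r^{-a}\int\delta_{ry}f(0)\,\Lambda^a\psi(y)\,dy .
\]
As $\ell(r|y|)\le C\ell(r)\ell(|y|)$, we obtain $|c_{m-1}|\le CW(f)\ell(r)$. By \eqref{T}, $\ell(r)\le CT^{5/8}$. Hence $W(f^{(m_i)})\ge C^{-1}T_{m_i}^{3/8}\to\infty$.

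By Step 3, the functions $f^{(m_i)}$ are bounded in the graph norm of $A$. The Banach--Steinhaus theorem gives $f\in\D(A)$ with $W(f)=\infty$. Since $f$ is bounded, the quotient can only blow up as $h\to0$. Finally, $2\delta_hf(0)=\Delta_h^2f(-h)$ and $|h|^{\alpha(-h)}\le C|h|^a$ for $|h|\le1$, so $f\notin\Z^{\alpha(\cdot)}$.
\end{proof}

\appendix

\section{An equivalent norm}

Results of the following type are known for Besov spaces of variable smoothness, cf.\ \cite{ah}. We prove the version which we use.

\begin{lem}\label{l:norm}
Let $\alpha:\R^d\to[\alpha_L,\alpha_U]$ be H\"older continuous, let $s>0$ and $\beta:=\alpha+s$. For all $x,z\in\R^d$ and $k,i\ge0$,
\begin{align}
2^{-k\alpha(x)}&\le C2^{-k\alpha(z)}\jb{2^k(x-z)}^{\alpha(z)-\alpha_L},\label{weight}\\
|\nabla^if_k(x)|&\le C_i[f]_s\,2^{k(i-\beta(z))}\jb{2^k(x-z)}^{\alpha(z)-\alpha_L}.\label{bernstein}
\end{align}
For any integer $m>\sup\beta$, the expression in \eqref{norm} is equivalent to $[f]_s$ for $f\in C_b$.
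\end{lem}

\begin{proof}
For \eqref{weight} we may assume $\eps:=\alpha(z)-\alpha(x)>0$. Let $t:=\min\{1,\max\{|x-z|,2^{-k}\}\}$. Then $t^{-\eps}\le C$ by H\"older continuity, and $1\le2^kt\le\jb{2^k(x-z)}$. Since $2^{k\eps}=(2^kt)^\eps t^{-\eps}$ and $\eps\le\alpha(z)-\alpha_L$, \eqref{weight} follows. It implies \eqref{bernstein}, because $f_k$ is reproduced by a Schwartz kernel at scale $2^{-k}$.

Suppose that $[f]_s\le1$. Then $f=\sum_kf_k$ uniformly. By \eqref{bernstein},
\[
|\Delta_h^mf_k(x)|\le C|h|^{\beta(x)}\min\big\{(2^k|h|)^{m-\beta(x)},(2^k|h|)^{-\alpha_L-s}\big\}.
\]
Summing over $k$ bounds \eqref{norm}.

Conversely, suppose that \eqref{norm} is at most $1$. Take a Schwartz function $\varrho$ with integral $1$ and spectrum in $B(0,1/4)$, and put $u_k(x):=\int\Delta^m_{2^{-k}h}f(x)\varrho(h)\,dh$. Then $|u_k(x)|\le C2^{-k\beta(x)}$, and $u_k-(-1)^mf$ has spectrum in $\{|\xi|\le2^{k-2}\}$. So $f_k=(-1)^m\Pi_ku_k$ for $k\ge1$, and \eqref{weight} gives $[f]_s\le C$.
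\end{proof}

\section{Existence of the process}

The next lemma shows that Theorems~\ref{t:iso} and~\ref{t:counter} are not vacuous. Its proof relies only on Corollary~\ref{c:global} and the cited results.

\begin{lem}\label{l:exist}
If $\alpha:\R^d\to[\alpha_L,\alpha_U]\subset(0,2)$ is uniformly continuous, then there is a Feller process with symbol $|\xi|^{\alpha(x)}$.
\end{lem}

\begin{proof}
For H\"older continuous $\alpha$ this is \cite[Theorem 5.2]{matters}. In general, let $A^{(k)}$ and $R_1^{(k)}$ be the generator and the resolvent belonging to the mollification $n_{1/k}*\alpha$. These mollifications have a common modulus of continuity. By Corollary~\ref{c:global}(i), the family $(R_1^{(k)}u)_k$ is bounded and equicontinuous for each $u\in C_\infty$.

Apply the identity $R_1^{(k)}(1-A^{(k)})\varphi=\varphi$ to $\varphi=\chi((\cdot-x)/R)$ with $R\ge1$. It shows that the measure $R_1^{(k)}(x,\cdot)$ has mass at most $CR^{-\alpha_L}$ outside $B(x,2R)$. Hence $(R_1^{(k)}u)_k$ is relatively compact in $C_\infty$. As $C_\infty$ is separable, a subsequence of $(R_1^{(k)})_k$ converges strongly to an operator $R_1$.

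For $\varphi\in C_c^\infty$ we have $A^{(k)}\varphi\to L\varphi$ uniformly, so $R_1(1-L)\varphi=\varphi$. In particular, $R_1$ has dense range. By the Trotter--Kato theorem \cite[Theorem III.4.9]{en}, the semigroups converge strongly along the subsequence to a Feller semigroup with resolvent $R_1$. Its generator equals $L$ on $C_c^\infty$, and it is conservative by \eqref{dynkin} with $f=1$.
\end{proof}

\end{document}
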